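\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\SA}{\mathcal{A}}
\newcommand{\SJ}{\mathcal{J}}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\SQ}{\mathcal{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}

\title[The optimal K\"unneth formula for real polarizations]{The optimal K\"unneth formula for Geometric Quantization of real polarizations}
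\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miranda and Presas proved a K\"unneth formula for Kostant's Geometric Quantization of real polarizations, assuming that one factor is compact with finite dimensional quantization and that the other has a good covering. In this article we treat arbitrary factors. The K\"unneth map is injective if and only if one of the two quantizations is Hausdorff, and bijective if and only if one of them is finite dimensional. With no hypothesis at all, the reduced quantization of a product is the completed tensor product of the reduced quantizations, and the full quantization is computed by an exact sequence with a torsion term. This answers a question of Bertelson.

We then compute the quantization of a family of real analytic polarizations of the standard $4$-torus. It shows that the torsion term occurs on closed manifolds, that two infinite dimensional quantizations can have zero product, and that the quantization of a product is not determined by the graded topological vector spaces attached to its factors.
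\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The state space of a composite quantum system is the tensor product of the state spaces of its parts. Classical systems are composed by taking products of symplectic manifolds, so a quantization scheme is expected to turn products into tensor products. The aim of this article is to determine how far this is true for real polarizations.

Let $M$ be a prequantized symplectic manifold with a regular Lagrangian foliation and a metaplectic correction. We call it a \emph{polarized manifold}. Following Kostant, its Geometric Quantization is $\SQ(M)=\bigoplus_p H^p(M,\SJ)$, where $\SJ$ is the sheaf of sections which are flat along the leaves. For a fibration with compact fibres this space counts Bohr--Sommerfeld leaves, by a theorem of \'Sniatycki \cite{Sn}. For a general foliation it can be infinite dimensional, and its natural topology need not be Hausdorff. We write $\ol{\SQ}(M)$ for the \emph{reduced} quantization, the quotient of $\SQ(M)$ by the closure of zero.

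The exterior product of classes defines the K\"unneth map
$$\Psi:\SQ(M_1)\otimes \SQ(M_2)\longrightarrow \SQ(M_1\times M_2).$$
Our starting point is the following result \cite[Theorem 3.4]{MP}, which has been used in later computations such as \cite{MPS,MM}.

\begin{theorem}[Miranda--Presas]\label{thm:MP}
If $M_1$ is compact, $\SQ(M_1)$ has finite dimension and $M_2$ has a good covering, then $\Psi$ is an isomorphism.
\end{theorem}

The strongest related results known to us concern foliated cohomology, that is, the case of trivial coefficients. Bertelson \cite{Be} proves the formula when one factor has finite dimensional Hausdorff cohomology, with no compactness assumption in the arXiv version of her paper; see also \cite[Theorem 10]{Ma}. When both cohomologies are Hausdorff, a theorem of Grothendieck \cite{Gr} gives the formula with a completed tensor product. For reduced cohomology, M\"umken \cite[Section 6]{Mu} shows that the K\"unneth map is injective. He obtains an isomorphism after completion when both factors are compact, tangentially oriented Riemannian foliations, or when one of them is foliated by points. Bertelson also gives a counterexample to a naive formula for a Liouville flow with parameters, and she asks whether a K\"unneth formula involving higher order functors holds in the non-Hausdorff situation.

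Our first theorem gives the exact range of validity of Theorem \ref{thm:MP}.

\begin{theorem}\label{thm:A}
Let $M_1$ and $M_2$ be arbitrary polarized manifolds. Then
\begin{enumerate}
\item $\Psi$ is injective if and only if $\SQ(M_1)$ or $\SQ(M_2)$ is Hausdorff;
\item $\Psi$ is bijective if and only if $\SQ(M_1)$ or $\SQ(M_2)$ has finite dimension.
\end{enumerate}
If neither space is Hausdorff, there are non-zero classes $a,b$ with $\Psi(a\otimes b)=0$.
\end{theorem}

The sufficiency in (2) is Bertelson's theorem with twisted coefficients. The main content is the necessity in (1) and (2).

The second theorem says what replaces the formula in general, and it answers Bertelson's question. The spaces $T^{p,q}$ and $\Tor^{p,q}$ are introduced in Definition \ref{def:T}. They are built from the cocycles and coboundaries of degree $p$ on $M_1$ and of degree $q$ on $M_2$, and $T^{p,q}$ is the completed tensor product of the two cohomology groups when both are Hausdorff.

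\begin{theorem}\label{thm:B}
Let $M_1$ and $M_2$ be arbitrary polarized manifolds.
\begin{enumerate}
\item The exterior product induces an isomorphism of graded Fr\'echet spaces
$$\ol{\SQ}(M_1)\hot\ol{\SQ}(M_2)\cong\ol{\SQ}(M_1\times M_2).$$
\item For every $n$ there is a natural exact sequence
$$0\to\bigoplus_{p+q=n}T^{p,q}\to H^n(M_1\times M_2,\SJ)\to\bigoplus_{p+q=n+1}\Tor^{p,q}\to0 .$$
\item The group $H^p(M_1,\SJ)$ is Hausdorff if and only if $\Tor^{p,q}=0$ for all $q$ and all $M_2$. It is enough to test this on polarizations of the standard $4$-torus.
\end{enumerate}
\end{theorem}

One could still hope for a formula involving only the spaces $\SQ(M_i)$, at least on closed manifolds. The usual small divisor examples of foliated cohomology do not settle this, because the prequantum bundle has non-degenerate curvature. The third theorem shows that no such formula exists.

\begin{theorem}\label{thm:C}
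There are two real analytic regular polarizations of the standard symplectic $4$-torus, giving polarized manifolds $M$ and $M'$, such that
\begin{enumerate}
\item $\SQ(M)$ and $\SQ(M')$ are infinite dimensional, concentrated in degree $2$, and isomorphic as topological vector spaces;
\item $\SQ(M\times M')=0$;
\item $H^3(M\times M,\SJ)\neq0$ and $H^4(M\times M,\SJ)\neq0$.
\end{enumerate}
\end{theorem}

Observe that a class of degree $3$ cannot come from any graded completion of $\SQ(M)\otimes\SQ(M)$. The same construction gives a regular polarization of the $4$-torus whose quantization is zero (Corollary \ref{cor:zero}).

Several ingredients come from earlier work. The proof of the exact sequence follows Grothendieck's argument as presented in \cite{Be}, after giving the coboundaries a Fr\'echet topology of their own. This point of view is that of Waelbroeck's quotient spaces \cite{Wa}. The reduced formula uses the product formula for the Laplacian of Hilbert complexes \cite{BL}. M\"umken applies it to $L^2$ forms, where a leafwise Hodge theorem is needed; we apply it to every Hilbertian seminorm. In complex analysis, K\"unneth formulae which separate the Hausdorff and indiscrete parts of cohomology go back to Cassa \cite{Ca}. We have not been able to consult that paper, and it may overlap with Theorem \ref{thm:B}, in particular when one factor is Hausdorff.

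\vspace{5mm}
{\bf Organization of this paper:}
\vspace{5mm}

Section 2 fixes the notation and collects the functional analysis that we need. In Section 3 we prove Theorems \ref{thm:A} and \ref{thm:B}, except for one implication in Theorem \ref{thm:B}(3). In Section 4 we construct a family of polarizations of the $4$-torus and compute their quantization. In Section 5 we study products with these tori, and obtain Theorem \ref{thm:C} and the remaining implication.

\section{The Kostant complex as a complex of nuclear spaces}

Manifolds are Hausdorff, second countable and without boundary. Let $(M,\omega)$ be symplectic, let $L$ be a Hermitian line bundle with a connection of curvature $-2\pi i\omega$, and let $\SP$ be a regular Lagrangian foliation. The bundle $\SP$ carries the Bott--Weinstein flat connection along the leaves, for which the local sections $X$ with $\iota_X\omega$ closed are parallel. A metaplectic correction is a square root $N^{1/2}$ of $N=\bigwedge^{\rm top}\SP\otimes\C$. The sheaf $\SJ$ of leafwise flat sections of $L\otimes N^{1/2}$ has a fine resolution by leafwise forms \cite[Section 2]{MP}. Hence $\SQ(M)$ is the cohomology of the \emph{Kostant complex}
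$$A^p(M)=\Gamma\big(M,\textstyle\bigwedge^p\SP^*\otimes L\otimes N^{1/2}\big).$$
We give $A(M)$ the $C^\infty$ topology and $\SQ(M)$ the quotient topology.

We use the following standard facts; see \cite[Chapters 43, 50, 51]{Tr} and \cite[Section 2]{Be}.
\begin{itemize}
\item[(N1)] Closed subspaces, Hausdorff quotients and completed tensor products of nuclear Fr\'echet spaces are nuclear Fr\'echet spaces.
\item[(N2)] On nuclear Fr\'echet spaces, the functor $-\hot G$ preserves short exact sequences and injective continuous maps. In particular $\ker(u\otimes1)=(\ker u)\hot G$ for every continuous linear map $u$.
\item[(N3)] A nuclear Fr\'echet space has a fundamental system of Hilbertian seminorms. The Hilbert tensor products of such seminorms define the topology of $E\hot F$, since they lie between the injective and the projective ones.
\item[(N4)] The spaces $A^p(M)$ are nuclear Fr\'echet spaces, and $A(M_1\times M_2)=A(M_1)\hot A(M_2)$. The differential is $d\otimes1+\varepsilon\otimes d$, where $\varepsilon=(-1)^p$ in degree $p$.
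\end{itemize}

By a \emph{nuclear complex} we mean a bounded complex $A$ of nuclear Fr\'echet spaces with continuous differential. We denote by $Z^p$, $B^p$ and $H^p$ its cocycles, coboundaries and cohomology. The closure of $B^p$ in $Z^p$ is $\ol{B}^p$, and $\ol H^p=Z^p/\ol B^p$. The following convention is essential:
\begin{center}
\emph{$B^p$ always carries the topology of $A^{p-1}/Z^{p-1}$.}
\end{center}
Thus $B^p$ is a nuclear Fr\'echet space and $B^p\to Z^p$ is continuous and injective.

\begin{lemma}\label{lem:basic}
Let $A$ be a nuclear complex.
\begin{enumerate}
\item If $H^p$ has finite dimension, then it is Hausdorff.
\item If $H^p$ is not Hausdorff, there are increasing fundamental sequences of seminorms $(\|\cdot\|_k)_{k\ge0}$ on $B^p$ and $(|\cdot|_k)_{k\geq0}$ on $Z^p$ with the following property. For all $k$ and all $R,\delta>0$, some $x\in B^p$ satisfies $\|x\|_0=R$ and $|x|_k\le\delta$.
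\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F$ be a complement of $B^p$ in $Z^p$. The map $B^p\oplus F\to Z^p$ is a continuous bijection of Fr\'echet spaces. It is therefore a homeomorphism, and $B^p$ is closed.

(2) The map $B^p\to Z^p$ is not a topological embedding, since otherwise its image would be complete, hence closed. So some continuous seminorm $\|\cdot\|_0$ on $B^p$ is not bounded by a multiple of any $|\cdot|_k$. Complete it to an increasing fundamental sequence. The statement follows by rescaling.
\end{proof}

\section{K\"unneth formulae for arbitrary polarizations}

In this section $A_1$ and $A_2$ are nuclear complexes. The subscripts $1$, $2$ and $12$ refer to $A_1$, $A_2$ and $A_1\hot A_2$. By (N4), every statement applies to Kostant complexes.

\subsection{A K\"unneth exact sequence}

By (N2), the spaces $B_1^p\hot B_2^q$, $B_1^p\hot Z_2^q$ and $Z_1^p\hot B_2^q$ are linear subspaces of $Z_1^p\hot Z_2^q$, in general not closed.

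\begin{definition}\label{def:T}
We set
$$T^{p,q}=\frac{Z_1^p\hot Z_2^q}{B_1^p\hot Z_2^q+Z_1^p\hot B_2^q},\qquad
\Tor^{p,q}=\frac{(B_1^p\hot Z_2^q)\cap(Z_1^p\hot B_2^q)}{B_1^p\hot B_2^q}.$$
\end{definition}

\begin{theorem}\label{thm:seq}
There is a natural exact sequence
$$0\to\bigoplus_{p+q=n}T^{p,q}\to H^n_{12}\to\bigoplus_{p+q=n+1}\Tor^{p,q}\to0,$$
whose first map is induced by the inclusion $Z_1\hot Z_2\subset Z_{12}$.
\end{theorem}

\begin{proof}
Let $G$ be a nuclear Fr\'echet space. By (N2), the cocycles of $(G\hot A_2,1\otimes d)$ are $G\hot Z_2$. Moreover $1\otimes d$ is a surjection onto $G\hot B_2$ followed by an injection. Hence
\begin{equation}\label{eq:G}
H^q(G\hot A_2)=(G\hot Z_2^q)/(G\hot B_2^q).
\end{equation}
The sequences $0\to Z_1^p\to A_1^p\to B_1^{p+1}\to0$ are exact sequences of nuclear Fr\'echet spaces. They give an exact sequence of complexes
$$0\to Z_1\hot A_2\to A_1\hot A_2\xrightarrow{\,d\otimes1\,}B_1\hot A_2\to0,$$
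where the outer terms have differential $\pm1\otimes d$ and the last map raises the degree by one. A cocycle in $B_1^p\hot Z_2^q$ lifts to $A_1^{p-1}\hot Z_2^q$, and there the differential is $d\otimes1$. So the connecting morphism is the direct sum of the maps
\begin{equation}\label{eq:conn}
H^q(B_1^p\hot A_2)\longrightarrow H^q(Z_1^p\hot A_2)
\end{equation}
induced by $B_1^p\to Z_1^p$. By \eqref{eq:G}, the cokernel of \eqref{eq:conn} is $T^{p,q}$ and its kernel is $\Tor^{p,q}$. The long exact sequence gives the result.
\end{proof}

\begin{lemma}\label{lem:haus}
If $H_1^p$ is Hausdorff, then
$$\Tor^{p,q}=0,\qquad T^{p,q}=(H_1^p\hot Z_2^q)/(H_1^p\hot B_2^q).$$
In particular $T^{p,q}=H_1^p\otimes H_2^q$ if $H_1^p$ has finite dimension, and $T^{p,q}=H_1^p\hot H_2^q$ if both groups are Hausdorff. The same holds with the factors exchanged.
\end{lemma}

\begin{proof}
Tensor the exact sequence $0\to B_1^p\to Z_1^p\to H_1^p\to0$ with $Z_2^q$ and with $B_2^q$. This gives the formula for $T^{p,q}$. Suppose that $w\in Z_1^p\hot B_2^q$ also lies in $B_1^p\hot Z_2^q$. Its image in $H_1^p\hot Z_2^q$ vanishes. Since $H_1^p\hot B_2^q\to H_1^p\hot Z_2^q$ is injective, so does its image in $H_1^p\hot B_2^q$. Thus $w\in B_1^p\hot B_2^q$.
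\end{proof}

We call a chain map a \emph{quasi-isomorphism} if it is bijective in cohomology.

\begin{corollary}\label{cor:qi}
Let $\kappa:K\to A_2$ be a continuous quasi-isomorphism of nuclear complexes. Then $1\otimes\kappa:A_1\hot K\to A_1\hot A_2$ is a quasi-isomorphism, and it induces isomorphisms of the spaces $T^{p,q}$ and $\Tor^{p,q}$.
\end{corollary}

\begin{proof}
The cone of $\kappa$ is a nuclear complex with zero cohomology. By Theorem \ref{thm:seq} and Lemma \ref{lem:haus}, so is its completed tensor product with any nuclear complex. This proves the first claim. Applied to $B_1^p$ and $Z_1^p$ in place of $A_1$, it identifies the maps \eqref{eq:conn} for $K$ and for $A_2$.
\end{proof}

\subsection{A K\"unneth formula for reduced cohomology}

\begin{theorem}\label{thm:red}
The exterior product extends to an isomorphism of graded Fr\'echet spaces $\ol H_1\hot\ol H_2\cong\ol H_{12}$.
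\end{theorem}

\begin{proof}
We construct the inverse. Let $\rho_i:A_i\to C_i=A_i/\ol B_i$ be the projection, and put $\rho=\rho_1\otimes\rho_2$. Write $d=d'\rho_i$, with $d':C_i\to A_i$, so that $\ker d'=\ol H_i$. By (N2), $\ol H_1\hot\ol H_2$ is the closed subspace of $C_1\hot C_2$ on which $d'\otimes1$ and $1\otimes d'$ vanish.

Let $w\in Z_{12}$. Applying $1\otimes\rho_2$ to the equation $dw=0$ gives $(d'\otimes1)\rho w=0$. Applying $\rho_1\otimes1$ gives $(1\otimes d')\rho w=0$. We obtain a continuous map
$$\rho:Z_{12}\to\ol H_1\hot\ol H_2 .$$
It is onto, because its restriction to $Z_1\hot Z_2$ is onto. It vanishes on $\ol B_{12}$, because $\rho d=0$. By the open mapping theorem, it remains to prove that every $w\in Z_{12}$ with $\rho w=0$ lies in $\ol B_{12}$.

Take a continuous Hilbertian seminorm $|\cdot|$ on each $A_i$, for which different degrees are orthogonal, and set $\|a\|^2=|a|^2+|da|^2$. Then $\|da\|\le\|a\|$. So $d$ extends to a bounded differential on the graded Hilbert space $\SA_i$ obtained by separating and completing $(A_i,\|\cdot\|)$. Let $\SA$ be the Hilbert tensor product of $\SA_1$ and $\SA_2$, and write $\Delta=dd^*+d^*d$ on each of the three spaces. Since $\varepsilon$ anticommutes with $d$ and $d^*$, on $\SA$ we have
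$$\Delta=\Delta_1\otimes1+1\otimes\Delta_2 .$$
Both summands are non-negative. Hence $\ker\Delta$ is the closed span of the vectors $h_1\otimes h_2$ with $h_i\in\ker\Delta_i$.

For such an $h_i$ we have $d^*h_i=0$. The continuous functional $\langle\cdot,h_i\rangle$ on $A_i$ therefore factors through $\rho_i$, and $\rho w=0$ gives $\langle w,h_1\otimes h_2\rangle=0$. Thus the image of $w$ in $\SA$ is a cocycle orthogonal to $\ker\Delta$. By the orthogonal decomposition $\ker d=\ker\Delta\oplus\ol{\im d}$, it lies in the closure of $d\SA$. Now $d$ is bounded and $A_1\otimes A_2$ has dense image in $\SA$. So for each $\delta>0$ there is $u\in A_1\otimes A_2$ with $\|w-du\|_{\SA}<\delta$.

By (N3), every continuous seminorm on $A_1\hot A_2$ is dominated by a seminorm $\|\cdot\|_{\SA}$ of this kind. Hence $w\in\ol B_{12}$.
\end{proof}

\begin{corollary}\label{cor:conv}
Assume that $H_{12}\neq0$. Then $H_{12}$ is Hausdorff (respectively, finite dimensional) if and only if both $H_1$ and $H_2$ are.
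\end{corollary}

\begin{proof}
If $H_1$ and $H_2$ are Hausdorff, Theorem \ref{thm:seq} and Lemma \ref{lem:haus} show that the continuous map $H_{12}\to H_1\hot H_2$ induced by $\rho$ is bijective. This gives one implication in both cases.

Conversely, let $H_{12}$ be Hausdorff, as it is when its dimension is finite. Then $\ol H_2\neq0$ by Theorem \ref{thm:red}. Choose $b\in Z_2^q$ and a continuous functional $f$ on $A_2^q$, with $f(B_2^q)=0$ and $f(b)=1$. Extend $f$ by zero to the other degrees. The map $a\mapsto a\otimes b$ is a continuous chain map, and the chain map $1\otimes f$ is a left inverse. So $H_1$ injects continuously into $H_{12}$, and by symmetry so does $H_2$.
\end{proof}

Theorem \ref{thm:C} shows that the assumption $H_{12}\ne0$ is needed.

\subsection{The optimal hypothesis}

In degree $n$, the map $\Psi$ is the direct sum of the natural maps
$$\psi^{p,q}:H_1^p\otimes H_2^q\to T^{p,q},\qquad p+q=n,$$
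followed by the injection of Theorem \ref{thm:seq}.

\begin{proposition}\label{prop:psi}
The map $\psi^{p,q}$ is injective if and only if $H_1^p$ or $H_2^q$ is Hausdorff. It is bijective if and only if $H_1^p$ or $H_2^q$ has finite dimension. If neither group is Hausdorff, its kernel contains a non-zero tensor $a\otimes b$.
\end{proposition}

\begin{proof}
We omit the indices $p$ and $q$.

\emph{Suppose that neither group is Hausdorff.} Take seminorms as in Lemma \ref{lem:basic}. Choose $x_n\in B_1$ and $y_n\in B_2$, in the order $x_1,y_1,x_2,y_2,\dots$, such that $\|x_n\|_0=\|y_n\|_0=n$ and
\begin{equation}\label{eq:inter}
|x_n|_n\le\frac{2^{-n}}{1+\sum_{m<n}\|y_m\|_n},\qquad
|y_n|_n\le\frac{2^{-n}}{1+\sum_{m\le n}\|x_m\|_n}.
\end{equation}
The map $\ell^\infty\to Z_1$, $s\mapsto\sum s_nx_n$, is continuous. If it took values in $B_1$, it would be continuous into $B_1$ by the closed graph theorem. This contradicts $\|x_n\|_0=n$. So there are numbers $|s_n|\le1$ with $x=\sum s_nx_n\notin B_1$. In the same way there are numbers $|t_n|\le1$ with $y=\sum t_ny_n\notin B_2$. In $Z_1\hot Z_2$ we have
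$$x\otimes y=\sum_n\Big(\sum_{m\le n}s_mx_m\Big)\otimes t_ny_n+\sum_n s_nx_n\otimes\Big(\sum_{m<n}t_my_m\Big).$$
By \eqref{eq:inter}, for $n\geq k$ the $n$-th term of the first series has seminorm $\|\cdot\|_k\otimes|\cdot|_k$ at most $2^{-n}$. So this series converges in $B_1\hot Z_2$. Likewise the second one converges in $Z_1\hot B_2$. Hence $\psi([x]\otimes[y])=0$, although $[x]$ and $[y]$ are non-zero.

\emph{Suppose that $H_1$ is Hausdorff.} Let $f$ be a continuous functional on $H_1$. The map $f\otimes1:Z_1\hot Z_2\to Z_2$ vanishes on $B_1\hot Z_2$ and sends $Z_1\hot B_2$ into $B_2$. It induces a map
$$f_*:T\to H_2,\qquad f_*\psi(a\otimes b)=f(a)\,b .$$
Let $\psi(\sum a_j\otimes b_j)=0$, with the $a_j$ linearly independent. The Hahn--Banach theorem gives functionals dual to the $a_j$, and applying them we get $b_j=0$ for all $j$. So $\psi$ is injective.

\emph{Suppose in addition that both groups are infinite dimensional.} By induction, choose $z_n\in Z_1$ and continuous functionals $f_n$ on $H_1$ with $f_n([z_m])=\delta_{nm}$. Choose $v_n\in Z_2$ with linearly independent classes. For small enough $c_n>0$, the series $w=\sum c_nz_n\otimes v_n$ converges in $Z_1\hot Z_2$. The classes $(f_n)_*[w]=c_n[v_n]$ are linearly independent. On the other hand, if $[w]$ were equal to $\psi(\sum_{j=1}^r a_j\otimes b_j)$, they would all lie in the span of $b_1,\dots,b_r$. So $\psi$ is not onto.

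The last two arguments are symmetric in the factors. Finally, if one group has finite dimension, then $\psi$ is bijective by Lemmas \ref{lem:basic} and \ref{lem:haus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The map $\Psi$ is injective if and only if all the $\psi^{p,q}$ are. By Proposition \ref{prop:psi}, this fails exactly when some $H_1^p$ and some $H_2^q$ are both non-Hausdorff. This gives (1) and the last assertion.

If $\Psi$ is bijective, so are all the $\psi^{p,q}$. Then no $H_1^p$ and $H_2^q$ are both infinite dimensional, so $H_1$ or $H_2$ has finite dimension. Conversely, in that case all the $\psi^{p,q}$ are bijective and all the $\Tor^{p,q}$ vanish, and Theorem \ref{thm:seq} applies.
\end{proof}

Parts (1) and (2) of Theorem \ref{thm:B} are Theorems \ref{thm:red} and \ref{thm:seq}. The vanishing statement in part (3) is Lemma \ref{lem:haus}, and its converse is Proposition \ref{prop:test} below.

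\begin{remark}
The geometry has entered only through {\rm(N4)}. The results of this section therefore hold as well for the foliated cohomology of arbitrary foliations, and for Dolbeault, Poisson and Lie algebroid cohomology.
\end{remark}

\section{Applications I: A family of polarizations of the $4$-torus}

In this section we construct polarizations whose Kostant complex reduces to a diagonal operator on a sequence space.

\subsection{The construction}

Let $\T^2=\R^2/\Z^2$ and $\T^4=\T^2_x\times\T^2_\theta$, with $\omega=dx_1\wedge d\theta_1+dx_2\wedge d\theta_2$. Sections of $L$ are functions on $\R^2\times\T^2_\theta$ satisfying $f(x+m,\theta)=e^{2\pi i m\cdot\theta}f(x,\theta)$ for $m\in\Z^2$. The connection form is $-2\pi i\,x\cdot d\theta$.

The circles $x_j\in\frac12\Z$, which we call \emph{walls}, cut $\T_x^2$ into four open squares with centres $c\in\{\frac14,\frac34\}^2$. Let $\Sigma$ be the union of the walls and the centres. Fix signs $\sigma_c=\pm1$ with sum zero, and a real number $\eta\neq0$. Put $z=x_1+ix_2$ and
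$$g(z)=\frac{2\eta}{\pi i}\sum_c\sigma_c\,\zeta(z-c_1-ic_2),$$
where $\zeta$ is the Weierstrass zeta function of $\Z+i\Z$. Since $\sum\sigma_c=0$, the function $g$ is elliptic. Its poles are the four centres and they are simple. On $\T_x^2\setminus\Sigma$ we consider the closed forms
$$\alpha_1=\frac{dx_1}{\sin2\pi x_1}+\re(g\,dz),\qquad
\alpha_2=\frac{dx_2}{\sin2\pi x_2}-\Ima(g\,dz).$$
They satisfy
\begin{equation}\label{eq:sym}
dx_1\wedge\alpha_1+dx_2\wedge\alpha_2=\re(dz\wedge g\,dz)=0 .
\end{equation}
Hence the equations $d\theta_1=\alpha_1$, $d\theta_2=\alpha_2$ define a Lagrangian foliation over $\T^2_x\setminus\Sigma$. Without the sine terms this would be one of the turbulent foliations of Ghys \cite{Gh}. The role of the walls is to separate the poles from each other.

A vector field $\xi$ on the base lifts to the vector field $\tilde\xi=\xi+\sum_j\alpha_j(\xi)\partial_{\theta_j}$, tangent to the foliation. We write $\partial_j=\partial_{x_j}$ and
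$$h=\frac{\sin2\pi x_1\,\sin 2\pi x_2}{1+|g|^2}.$$

\begin{lemma}\label{lem:ext}
This foliation extends to a real analytic regular Lagrangian foliation $\SP_\eta$ of $\T^4$. The bivector $\nu=h\,\tilde\partial_1\wedge\tilde\partial_2$ extends to a nowhere vanishing section of $N$.
\end{lemma}

\begin{proof}
Let $x^0\in\Sigma$ and $y=x-x^0$. We define vector fields $\xi_1,\xi_2$ near $x^0$.

If $x^0$ is on a wall, set $\xi_j=y_j\partial_j$ when $x_j^0\in\frac12\Z$, and $\xi_j=\partial_j$ otherwise. The functions $\alpha_k(\xi_j)$ are analytic at $x^0$. Over $x^0$, the lift $\tilde\xi_j$ equals $\pm\frac1{2\pi}\partial_{\theta_j}$ in the first case and projects to $\partial_j$ in the second.

If $x^0$ is a centre, set $\xi_1=y_1\partial_1+y_2\partial_2$ and $\xi_2=y_1\partial_2-y_2\partial_1$. The functions $\alpha_k(\xi_j)$ are again analytic. At $x^0$, the form $\alpha_1-i\alpha_2$ takes the values $\varrho$ on $\xi_1$ and $i\varrho$ on $\xi_2$, where $\varrho\ne0$ is the residue of $g$.

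In all cases $\tilde\xi_1$ and $\tilde\xi_2$ are analytic and linearly independent near $\{x^0\}\times\T^2_\theta$. They span the required extension, which is involutive and Lagrangian by continuity. Finally, $\xi_1\wedge\xi_2$ is $\partial_1\wedge\partial_2$ multiplied by $y_j$, $y_1y_2$ or $|y|^2$, according to the case. The function $h$ is the same factor multiplied by a non-vanishing analytic function.
\end{proof}

We take for $N^{1/2}$ the trivial bundle with a frame $\nu^{1/2}$, and denote the resulting polarized manifold by $M_\eta$. By \eqref{eq:sym}, $\iota_{\tilde\partial_j}\omega=d\theta_j-\alpha_j$. This form is closed, so the fields $\tilde\partial_j$ are parallel and $\nu$ has connection form $dh/h$. After a local lift of $x$ to $\R^2$, the Kostant differential is therefore
\begin{equation}\label{eq:D}
D=d_{\SP}+\Theta\wedge,\qquad \Theta=-2\pi i\,(x_1\alpha_1+x_2\alpha_2)+\frac{dh}{2h}.
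\end{equation}
Here $d_\SP$ is the leafwise exterior derivative. As a leafwise form, $\Theta$ is closed and extends smoothly over $\Sigma$.

\subsection{Geometric Quantization of $M_\eta$: The computation}

We first show that the walls and the centres contribute nothing. This step uses the metaplectic correction.

\begin{lemma}\label{lem:van}
If $V$ is a small enough disc centred at $x^0\in\Sigma$, then the Kostant complex of $V\times\T^2_\theta$ is exact in all degrees.
\end{lemma}

\begin{proof}
We use the fields from the proof of Lemma \ref{lem:ext}. If $x^0$ is on a wall, take $\xi=-\xi_j$ for some $j$ with $x_j^0\in\frac12\Z$. If $x^0$ is a centre, take $\xi=-\xi_1$. Put $X=\tilde\xi$, $b=(\alpha_1(\xi),\alpha_2(\xi))$ and $\gamma=\Theta(X)$. Both $b$ and $\gamma$ are smooth functions of $x$ near $x^0$. The function $\re\gamma=\xi(h)/2h$ takes at $x^0$ the value $-\frac12$ in the first case and $-1$ in the second. Choose $V$ so small that $b$ and $\gamma$ are smooth on $\ol V$ and $\re\gamma\le-\frac14$ there.

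For $t\ge0$, the flow $x\mapsto x_t$ of $\xi$ is linear in $x-x^0$, with norm at most $1$. So it maps each disc centred at $x^0$ into itself. The flow of $X$ is
$$\Phi_t(x,\theta)=\Big(x_t,\ \theta+\int_0^tb(x_s)\,ds\Big).$$
For a leafwise form $\beta$ on $V\times\T^2_\theta$ define
$$S_t\beta=\exp\Big(\int_0^t\gamma(x_s)\,ds\Big)\,\Phi_t^*\beta .$$
Since $\Theta$ is closed, $\Phi_t^*\Theta-\Theta=d_\SP\int_0^t\gamma(x_s)\,ds$. Hence $S_t$ commutes with $D$. Cartan's formula gives
$$\tfrac{d}{dt}S_t=S_t(\mathcal L_X+\gamma)=S_t(D\iota_X+\iota_XD).$$

All the $x$-derivatives of $\int_0^tb(x_s)\,ds$ and $\int_0^t\gamma(x_s)\,ds$ are $O(t)$, uniformly on $V$. Represent $\beta$ by an ordinary differential form and apply the chain rule. It follows that each $C^k$ seminorm of $S_t\beta$ on a compact set is bounded by $e^{-t/4}$ times a polynomial in $t$. If $D\beta=0$ we may therefore integrate from $0$ to $\infty$, and we obtain
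$$\beta=-D\int_0^\infty S_t\,\iota_X\beta\,dt .$$
In degree zero this says that $\beta=0$.
\end{proof}

Let $\Lambda=(2\Z+1)^2$, and let $\s(\Lambda)$ be the nuclear Fr\'echet space of rapidly decreasing functions on $\Lambda$. Let $K_\eta$ be the complex concentrated in degrees $1$ and $2$ given by the multiplication operator
$$\s(\Lambda)\xrightarrow{\ a_\eta\ }\s(\Lambda),\qquad a_\eta(k)=\sin(\pi k_1\eta).$$

\begin{theorem}\label{thm:model}
There is a continuous quasi-isomorphism $K_\eta\to A(M_\eta)$.
\end{theorem}

\begin{proof}
\emph{Step 1: removing $\Sigma$.} Let $A_0\subset A(M_\eta)$ be the subcomplex of forms which vanish near $\Sigma\times\T_\theta^2$. The sheaves $V\mapsto A^p(V\times\T^2_\theta)$ on $\T^2_x$ are soft, and so are their restrictions to the compact set $\Sigma$. By Lemma \ref{lem:van}, these restrictions form a bounded exact complex of sheaves. Its complex of global sections is then exact. This is the complex of germs along $\Sigma\times\T^2_\theta$, which equals $A(M_\eta)/A_0$. So $A_0\to A(M_\eta)$ is a quasi-isomorphism.

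The complex $A_0$ is the direct sum, over the four centres, of the complexes of compactly supported forms on $O_c\times\T^2_\theta$. Here $O_c$ is the open square punctured at its centre $c$.

\emph{Step 2: the monodromy.} Fix $c$. Identify $O_c$ with $\R\times\R/\Z$, with coordinates $(t,\phi)$, so that the $\phi$-circles go once positively around $c$. The period of $\alpha=(\alpha_1,\alpha_2)$ on these circles is
$$r=(4\sigma_c\eta,0).$$
The form $x\cdot\alpha$ is closed by \eqref{eq:sym}. Its period is $c\cdot r$, as one sees by shrinking the circle, because $(x-c)\cdot\alpha$ is bounded near $c$.

Choose primitives $F$ of $\alpha$ and $G$ of $x\cdot\alpha$ on the universal cover of $O_c$. Write an element of the Kostant complex as
$$\beta=|h|^{-1/2}\,e^{2\pi iG}\,u(t,\phi)(\theta-F),$$
where $u$ is a differential form in $(t,\phi)\in\R^2$ with values in $E=C^\infty(\T^2_\theta)$. The function $\theta-F$ is constant along the leaves. So by \eqref{eq:D}, the operator $D$ becomes the exterior derivative of $u$. The form $\beta$ is single valued if and only if
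$$u(t,\phi+1)=Uu(t,\phi),\qquad (Uv)(\theta)=e^{-2\pi i c\cdot r}\,v(\theta+r).$$
It has compact support if and only if $u$ vanishes for large $|t|$.

\emph{Step 3: reduction to two terms.} Let $\Omega_U$ be the complex of $E$-valued forms on the $\phi$-line with $u(\phi+1)=Uu(\phi)$. Let $\tau$ be a compactly supported $1$-form on the $t$-line, with integral one. The map $u\mapsto u\wedge\tau$ raises degrees by one, and it is a quasi-isomorphism from $\Omega_U$ to the complex of Step 2. This is the Poincar\'e lemma with compact supports \cite[\S4]{BT}. Its homotopy operator only involves integration in $t$, so it applies to $E$-valued forms and respects the equivariance.

The closed $0$-forms in $\Omega_U$ are the constants fixed by $U$. A $1$-form $u\in\Omega_U$ is exact if and only if $\int_0^1u=(U-1)v$ for some $v\in E$, and then $v+\int_0^\phi u$ is a primitive in $\Omega_U$. Take a smooth function $\chi$ on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. The formulae
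$$v\mapsto v+\chi\,(U-1)v,\qquad w\mapsto w\,d\chi,$$
extended from $[0,1]$ by equivariance, thus define a quasi-isomorphism from the complex $U-1:E\to E$ to $\Omega_U$. The composite map into $A(M_\eta)$ is continuous, since all the forms obtained are supported in a fixed compact subset of $O_c\times\T^2_\theta$.

\emph{Step 4: Fourier series.} For $m\in\Z^2$ put $k=4(c+m)$. On the function $e^{-2\pi im\cdot\theta}$, the operator $U-1$ is multiplication by
$$e^{-2\pi i\sigma_ck_1\eta}-1=-2i\sigma_c\,e^{-\pi i\sigma_ck_1\eta}\,\sin(\pi k_1\eta).$$
As $c$ and $m$ vary, $k$ takes each value in $\Lambda$ once. So the sum of the four copies of $E$ is $\s(\Lambda)$. The factor in front of the sine has modulus $2$, and is absorbed by an automorphism of $\s(\Lambda)$.
\end{proof}

\begin{corollary}\label{cor:zero}
$\SQ(M_{1/2})=0$. Consequently $\SQ(M_{1/2}\times M)=0$ for every polarized manifold $M$.
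\end{corollary}

\begin{proof}
We have $a_{1/2}(k)=\pm1$, because $k_1$ is odd. The second claim follows from Theorem \ref{thm:A}.
\end{proof}

\begin{remark}
The fibration $\T^4\to\T^2_x$ has one Bohr--Sommerfeld fibre, so its quantization has dimension one. Thus even the Euler characteristic of $\SQ$ depends on the polarization, among regular polarizations with finite dimensional quantization.
\end{remark}

\section{Applications II: Geometric Quantization of products of tori}

We now take $\eta$ irrational. Let $q_n$ be the denominators of the convergents of its continued fraction. We use three classical facts \cite{Kh}. Consecutive denominators are coprime, so one of them is odd. If the partial quotient producing $q_{n+1}$ is $1$, then $q_{n+1}\le2q_n$. Finally, the distance from $k\eta$ to $\Z$ is at most $1/q_{n+1}$ for $k=q_n$, and at least $1/(2q_{n+1})$ for $0<|k|<q_{n+1}$. Hence
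\begin{equation}\label{eq:cf}
|\sin\pi q_n\eta|\le\frac{\pi}{q_{n+1}},\qquad |\sin\pi k\eta|\ge\frac1{q_{n+1}}\quad\text{for }0<|k|<q_{n+1}.
\end{equation}

We need two Liouville numbers whose good approximations occur at alternating scales. Such pairs are a familiar device in dynamics; see for instance \cite{Yo}.

\begin{lemma}\label{lem:numbers}
There are irrational numbers $\eta$ and $\mu$ with the following properties.
\begin{enumerate}
\item For each $\lambda\in\{\eta,\mu\}$ there are odd integers $4<n_1<n_2<\cdots$ with $|\sin\pi n_j\lambda|\le\pi n_j^{-j}$.
\item For all non-zero integers $k$ and $l$,
$$\max\big(|\sin\pi k\eta|,|\sin\pi l\mu|\big)\ge\frac1{2\max(|k|,|l|)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We extend the two continued fractions in turns. On its $j$-th turn, a continued fraction first receives partial quotients equal to $1$. We stop when its last denominator $q_n$ is odd, larger than $4$, and to the right of all the gaps created so far for either number. It then receives one partial quotient so large that $q_{n+1}\ge q_n^j$. We set $n_j=q_n$ and call $[q_n,q_{n+1})$ a \emph{gap}. Property (1) follows from \eqref{eq:cf}.

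The gaps are pairwise disjoint. So, given $R=\max(|k|,|l|)$, one of the two numbers has no gap containing $R$. Say that it is $\eta$. Its denominators satisfy $q_n\le R<q_{n+1}\le2R$ for some $n$, and \eqref{eq:cf} gives $|\sin\pi k\eta|\ge1/(2R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take $M=M_\eta$ and $M'=M_\mu$, with $\eta$ and $\mu$ as in Lemma \ref{lem:numbers}.

(1) The function $a_\eta$ has no zeros. By Theorem \ref{thm:model}, $\SQ(M)$ is concentrated in degree $2$, and it is the image of $\s(\Lambda)/a_\eta\s(\Lambda)$ under a continuous linear bijection. The subspace $a_\eta\s(\Lambda)$ contains the finitely supported functions, so it is dense. Thus the topology of $\SQ(M)$ is indiscrete.

For $t\in[1,2]$, let $u_t$ take the value $t^j$ at $(n_j,1)$ and vanish elsewhere. Then $a_\eta u_t\in\s(\Lambda)$ by Lemma \ref{lem:numbers}(1). No non-trivial linear combination of the $u_t$ tends to zero at infinity. So the classes of the $a_\eta u_t$ are linearly independent. Since $\s(\Lambda)$ has cardinality $2^{\aleph_0}$, the dimension of $\SQ(M)$ is $2^{\aleph_0}$. The same holds for $M'$, and two indiscrete spaces of the same dimension are isomorphic.

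(2) Apply Corollary \ref{cor:qi} to each factor. It shows that $\SQ(M\times M')$ is the cohomology of $K_\eta\hot K_\mu$. Up to signs this is the Koszul complex, in degrees $2,3,4$,
\begin{equation}\label{eq:koszul}
\s(\Lambda^2)\xrightarrow{\ u\mapsto(au,\,bu)\ }\s(\Lambda^2)^{\oplus2}\xrightarrow{\ (v,w)\mapsto aw-bv\ }\s(\Lambda^2),
\end{equation}
where $a(k,l)=a_\eta(k)$ and $b(k,l)=a_\mu(l)$. By Lemma \ref{lem:numbers}(2), the functions
$$a'=\frac{a}{a^2+b^2},\qquad b'=\frac{b}{a^2+b^2}$$
grow at most polynomially, so they act on $\s(\Lambda^2)$. Since $aa'+bb'=1$, the maps $(v,w)\mapsto a'v+b'w$ and $f\mapsto(-b'f,a'f)$ form a contracting homotopy.

(3) In the same way, $\SQ(M\times M)$ is the cohomology of \eqref{eq:koszul} with $b(k,l)=a_\eta(l)$. Let $e$ be the characteristic function of the set of points $((n_j,1),(n_j,1))$, with the $n_j$ associated to $\eta$. Then $e\notin\s(\Lambda^2)$, whereas $f=ae=be$ lies in $\s(\Lambda^2)$.

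The pair $(f,f)$ is a cocycle of degree $3$. Its only possible primitive is $e$, so it is not exact. In degree $4$, an equation $f=aw-bv$ would force $w-v=1$ on the support of $e$. This is impossible for rapidly decreasing $v$ and $w$.
\end{proof}

It remains to see that the tori $M_\eta$ detect every failure of the Hausdorff property. This completes the proof of Theorem \ref{thm:B}.

\begin{proposition}\label{prop:test}
Let $M$ be a polarized manifold such that $H^p(M,\SJ)$ is not Hausdorff. Then $\Tor^{p,2}\neq0$ for the pair $(M,M_\eta)$, for some irrational $\eta$.
\end{proposition}

\begin{proof}
Let $Z$ and $B$ be the cocycles and coboundaries of degree $p$ on $M$, with seminorms as in Lemma \ref{lem:basic}. For a Fr\'echet space $G$, the space $G\hot\s(\Lambda)$ is the space $\s(\Lambda,G)$ of rapidly decreasing $G$-valued functions. If $\eta$ is irrational, multiplication by $a_\eta$ is an isomorphism from $\s(\Lambda)$ onto the Fr\'echet space of coboundaries of $K_\eta$. Theorem \ref{thm:model} and Corollary \ref{cor:qi} then give
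$$\Tor^{p,2}=\frac{\s(\Lambda,B)\cap a_\eta\,\s(\Lambda,Z)}{a_\eta\,\s(\Lambda,B)}.$$

We build the continued fraction of $\eta$ in stages. At stage $j$, add partial quotients equal to $1$ until the last denominator is an odd number $n_j>n_{j-1}$, where $n_0=1$. Choose $y_j\in B$ with $\|y_j\|_0=1$ and $|y_j|_j\le n_j^{-j}$. Then add a partial quotient so large that \eqref{eq:cf} guarantees
$$|\sin\pi n_j\eta|\,\|y_j\|_j\le n_j^{-j}.$$

Let $y$ take the value $y_j$ at $(n_j,1)$ and vanish elsewhere. Then $y\in\s(\Lambda,Z)$ and $a_\eta y\in\s(\Lambda,B)$, but $y\notin\s(\Lambda,B)$. Since $a_\eta$ has no zeros, the class of $a_\eta y$ in $\Tor^{p,2}$ is non-zero.
\end{proof}

\end{document}
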